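\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{clm}{Claim}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bohrzero}{Bohr$_0$}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{The local Bohr structure of $\Delta^*$ sets via\\ ultrafilter shifts and F{\o}lner's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blahodatna, Detmold, Glasscock, and Le recently proved that, in any commutative semigroup, a $\Delta^*$ set agrees with a \bohrzero{} set on a thick subset of any given thick set. We give a short, self-contained proof. A greedy argument shows that the shift of a $\Delta^*$ set by a minimal idempotent ultrafilter contains the difference set of a syndetic set. F{\o}lner's theorem on difference sets, which we prove in the required generality, then supplies the \bohrzero{} set. No structure theory of dynamical systems is needed.
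\end{abstract}

\section{Introduction}

We first recall the classes of sets involved, following the conventions of \cite{BDGL}. Throughout, $(S,\cdot)$ is a non-empty commutative semigroup. It need not be countable or cancellative, and it need not have an identity. For $X \subseteq S$ and $t \in S$, put $t^{-1}X = \{s \in S : ts \in X\}$ and $tX = \{tx : x \in X\}$. We call $X$
\begin{itemize}
    \item \emph{syndetic} if finitely many of the sets $t^{-1}X$ cover $S$, and \emph{thick} if it meets every syndetic set;
    \item a \emph{$\Delta$ set} if some sequence $(s_n)_{n \geq 1}$ in $S$ satisfies $s_j \in s_i X$ whenever $i<j$, and a \emph{$\Delta^*$ set} if it meets every $\Delta$ set;
    \item a \emph{\bohrzero{} set} if it contains the preimage of a neighborhood of $0$ under a homomorphism from $S$ to a torus $\R^d/\Z^d$, and a \emph{set of Bohr recurrence} if it meets every \bohrzero{} set.
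\end{itemize}

\subsection{Bohr structure in the integers}

By the pigeonhole principle, every \bohrzero{} set of integers is a $\Delta^*$ set. The converse is false, but there are several partial converses. The oldest concerns the special $\Delta^*$ sets $D-D$, where $D$ has positive upper Banach density. F{\o}lner \cite{Fol1,Fol2} showed that such a set contains a \bohrzero{} set, apart from an exceptional set of Banach density zero.

Bergelson, Furstenberg, and Weiss \cite{BFW} showed that a set which meets the set of positive differences of every sufficiently large finite set agrees with a \bohrzero{} set on some thick set. Host and Kra \cite{HK} reached this conclusion for all $\Delta^*$ sets of integers, and they placed the thick set inside any thick set chosen in advance.

\subsection{Bohr structure in commutative semigroups}

The main result of Blahodatna, Detmold, Glasscock, and Le \cite{BDGL} extends the theorem of Host and Kra to all commutative semigroups. The purpose of this paper is to give a simpler proof of it.

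\begin{Maintheorem}[{\cite[Theorem A]{BDGL}}]
\label{thmA}
Suppose that $A$ is a $\Delta^*$ subset and $H$ is a thick subset of a commutative semigroup $S$. Then $A \cap H' = B \cap H'$ for some \bohrzero{} set $B \subseteq S$ and some thick set $H' \subseteq H$.
\end{Maintheorem}

Taking complements gives the dual form.

\begin{Maintheorem}[{\cite[Theorem B]{BDGL}}]
\label{thmB}
Suppose that $H$ is a thick subset of a commutative semigroup $S$ and that $A \subseteq S$ intersects each thick subset of $H$ in a set of Bohr recurrence. Then $A$ is a $\Delta$ set.
\end{Maintheorem}

The idea is that F{\o}lner's special case is, locally, the general one. We replace $A$ by its shift $A_p = \{t \in S : t^{-1}A \in p\}$, where $p$ is a minimal idempotent ultrafilter adapted to $H$. The sets $A$ and $A_p$ agree on a thick subset of $H$. We then try to build a $\Delta$ set in the complement of $A$, one term at a time. The attempt must get stuck, and at that point it yields a syndetic set whose difference set lies in $A_p$ (Theorem~\ref{thm_greedy}). F{\o}lner's theorem (Theorem~\ref{thm_folner}) finishes the proof.

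\subsection{Relation to earlier proofs}

The proof of Host and Kra \cite{HK} for the integers goes through a refined correspondence principle and the analysis of factors of an ergodic system. The proof in \cite{BDGL} rests on two theorems from the companion paper \cite{BDGL2}: the equality of the regionally proximal and equicontinuous structure relations for minimal actions of commutative semigroups, and a syndetic strengthening of Veech's description of these relations. It also needs symbolic models for uniformly recurrent sets, and a description of \bohrzero{} sets by equicontinuous systems, obtained by constructing a compact group and appealing to its characters.

None of these is used here. We rely on three textbook results: the existence of minimal idempotents (also used in \cite{BDGL}), the existence of an invariant mean, and the spectral theorem for compact operators. The earlier methods do have merits that ours lacks. That of \cite{HK} also treats nil-Bohr sets, and that of \cite{BDGL} avoids invariant means.

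Several of our ideas are borrowed. Beiglb\"ock \cite{Bei} used ultrafilter shifts to deduce from F{\o}lner's theorem that the difference of two dense sets is piecewise Bohr, and our strategy parallels his. Passing from $A$ to $A_p$ for a minimal idempotent $p$ is the Auslander--Ellis step of \cite[Section 5.1]{BDGL}. Both \cite{HK} and \cite{BDGL} construct $\Delta$ sets inductively. The link between F{\o}lner's theorem and regional proximality goes back to Veech \cite{Vee}. Our proof of F{\o}lner's theorem is the classical compact operator argument, in the tradition of Weyl \cite{Wey} and of Koopman and von Neumann \cite{KvN}. What is new, to our knowledge, is the direct proof of Theorem~\ref{thm_greedy}, in which the idempotence of $p$ does the work previously done by structure theory.

\subsection{Outline}

Section~\ref{sec_prelims} records the facts we need about ultrafilter shifts and means. Section~\ref{sec_proof} contains the proofs of Theorems~\ref{thmA} and~\ref{thmB}, followed by a combinatorial by-product. Section~\ref{sec_open} poses a question.

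\section{Preliminaries}
\label{sec_prelims}

\subsection{Thick sets and difference sets}

Supersets of syndetic sets are syndetic. Hence $X$ is thick if and only if $S \setminus X$ is not syndetic, that is, if and only if the sets $t^{-1}X$, $t \in S$, have the finite intersection property. In the same way, $X$ is a $\Delta^*$ set if and only if $S \setminus X$ is not a $\Delta$ set.

The \emph{difference set} of $D \subseteq S$ is
\[ D^{-1}D = \{ t \in S : D \cap t^{-1}D \neq \emptyset \}. \]

\subsection{Ultrafilter shifts}

Let $\beta S$ be the set of ultrafilters on $S$. The \emph{shift} of $X \subseteq S$ by $q \in \beta S$ is
\[ X_q = \{ t \in S : t^{-1}X \in q \}. \]
In this notation, the usual associative product on $\beta S$ is given by the rule that $X \in rq$ if and only if $X_q \in r$. We use one fact about this semigroup \cite[Corollary 2.6]{HS}: \emph{every left ideal of $\beta S$ contains a minimal left ideal, and every minimal left ideal contains an idempotent.}

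\begin{lemma}
\label{lem_shift}
Let $q, r \in \beta S$, $t \in S$, and $X \subseteq S$.
\begin{enumerate}
    \item Shifting by $q$ preserves complements, finite intersections, and finite unions. In particular, it preserves inclusions, $\emptyset_q = \emptyset$, and $S_q = S$.
    \item $(t^{-1}X)_q = t^{-1}(X_q)$.
    \item $(X_q)_r = X_{rq}$.
    \item The set $X$ is thick if and only if $X_u = S$ for some $u \in \beta S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 holds because $X \mapsto t^{-1}X$ preserves these operations and $q$ is an ultrafilter. For 2, an element $s$ belongs to either side exactly when $(ts)^{-1}X \in q$. For 3, by 2, an element $s$ belongs to either side exactly when $s^{-1}(X_q) \in r$. For 4, the sets $s^{-1}X$, $s \in S$, have the finite intersection property exactly when some ultrafilter contains all of them.
\end{proof}

\begin{lemma}
\label{lem_idempotent}
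For every thick set $H \subseteq S$, there is $p \in \beta S$ such that
\begin{enumerate}
    \item $H_p = S$;
    \item $(X_p)_p = X_p$ for all $X \subseteq S$; and
    \item for all $X \subseteq S$, the set $X_p$ is either empty or syndetic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_shift}, the set $\{q \in \beta S : H_q = S\}$ is non-empty, and it is a left ideal because $H_q = S$ implies $H_{rq} = S_r = S$. Choose a minimal left ideal $L$ inside it and an idempotent $p \in L$. Then 1 holds, and so does 2, since $(X_p)_p = X_{pp} = X_p$.

For 3, suppose that $X_p$ is not syndetic, and put $Y = S \setminus X$. Then $Y_p$ is thick, so $Y_{qp} = (Y_p)_q = S$ for some $q \in \beta S$. The left ideal $(\beta S)qp$ is contained in $L$, so it equals $L$, and $p = rqp$ for some $r \in \beta S$. Therefore $Y_p = (Y_{qp})_r = S$, which means that $X_p = \emptyset$.
\end{proof}

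\subsection{Invariant means}

An \emph{invariant mean} is a finitely additive probability measure $m$, defined on all subsets of $S$, with $m(t^{-1}X) = m(X)$ for all $t \in S$ and $X \subseteq S$. \emph{Every commutative semigroup has an invariant mean}, by the Markov--Kakutani fixed point theorem; see \cite{Day}. Integration against $m$ is a positive linear functional on the bounded functions $h \colon S \to \mathbb{C}$, and $\int h(st) \, dm(t) = \int h(t) \, dm(t)$ for all $s \in S$.

If $k$ of the sets $t^{-1}X$ cover $S$, then $m(X) \geq 1/k$. Thus syndetic sets have positive measure, and consequently sets of measure $1$ are thick.

\section{The local Bohr structure of \texorpdfstring{$\Delta^*$}{Delta*} sets}
\label{sec_proof}

The two steps of the argument, in Sections~\ref{sec_greedy} and~\ref{sec_folner}, are independent of each other. We combine them in Section~\ref{sec_AB}.

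\subsection{Reduction to difference sets of syndetic sets}
\label{sec_greedy}

\begin{theorem}
\label{thm_greedy}
Let $p \in \beta S$ have properties 2 and 3 of Lemma~\ref{lem_idempotent}, and let $C \subseteq S$. If $C_p$ meets $D^{-1}D$ for every syndetic set $D \subseteq S$, then $C$ is a $\Delta$ set.
\end{theorem}

\begin{proof}
Call a set $E \subseteq S$ \emph{large} if $E_p \neq \emptyset$.

\begin{clm}
Every large set $E$ has an element $s$ for which $E \cap sC$ is large.
\end{clm}

Granting the Claim, start with the large set $E_1 = S$, and repeatedly choose $s_n \in E_n$ so that $E_{n+1} = E_n \cap s_n C$ is large. For $i<j$ we have $s_j \in E_j \subseteq E_{i+1} \subseteq s_i C$, so $C$ is a $\Delta$ set.

To prove the Claim, put $D = E_p$. By the two properties of $p$, the set $D$ is syndetic and $D_p = D$. By hypothesis, there is $t \in C_p$ with $D \cap t^{-1}D \neq \emptyset$. Lemma~\ref{lem_shift} gives
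\[ (E \cap t^{-1}D)_p = E_p \cap t^{-1}(D_p) = D \cap t^{-1}D \neq \emptyset. \]
Since $\emptyset_p = \emptyset$, there is an element $s \in E \cap t^{-1}D$. Then $st = ts \in D = E_p$. Shifting the inclusion $C \subseteq s^{-1}(sC)$ by $p$ gives $t \in C_p \subseteq s^{-1}\big((sC)_p\big)$, so $st \in (sC)_p$ as well. Hence $st \in (E \cap sC)_p$, and $E \cap sC$ is large.
\end{proof}

\subsection{F{\o}lner's theorem in commutative semigroups}
\label{sec_folner}

For abelian groups, the next theorem is due to F{\o}lner \cite{Fol1,Fol2}. The proof below uses neither inverses nor cancellation.

\begin{theorem}
\label{thm_folner}
Let $m$ be an invariant mean on $S$, and let $D \subseteq S$ satisfy $m(D) > 0$. There is a \bohrzero{} set $B \subseteq S$ with $m(B \setminus D^{-1}D) = 0$.
\end{theorem}

\begin{proof}
Let $\mathcal{H}$ be the Hilbert space obtained from the bounded functions $S \to \mathbb{C}$, with $\ip{v}{w} = \int v \overline{w} \, dm$, by factoring out the null vectors and completing. The maps $(U_t v)(x) = v(tx)$ induce linear isometries of $\mathcal{H}$ with $U_s U_t = U_{st} = U_t U_s$. Put $\delta = m(D)$ and $f = 1_D - \delta$, so that
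\begin{equation}
\label{eq_correlation}
m(D \cap t^{-1}D) = \delta^2 + \ip{U_t f}{f} \qquad \text{for all } t \in S.
\end{equation}

Define a bounded, positive operator $Q$ on $\mathcal{H}$ by
\[ \ip{Qv}{w} = \int \ip{v}{U_t f} \ip{U_t f}{w} \, dm(t). \]
For orthonormal $v_1, \dots, v_n$, Bessel's inequality gives $\sum_i \ip{Qv_i}{v_i} \leq \|f\|^2$. So $Q$ has finite trace and is therefore compact. Replacing $t$ by $st$ in the integral, we find that
\[ \ip{QU_s v}{w} = \int \ip{U_s v}{U_s U_t f} \ip{U_s U_t f}{w} \, dm(t) = \ip{Qv}{U_s^* w} = \ip{U_s Q v}{w}, \]
so $Q$ commutes with every $U_s$.

By the spectral theorem, $(\ker Q)^\perp$ is the orthogonal sum of at most countably many finite-dimensional eigenspaces of $Q$. On each of these, the $U_t$ act as commuting unitaries and can be diagonalized simultaneously. Thus $(\ker Q)^\perp$ has an orthonormal basis $(e_j)$ with $U_t e_j = \chi_j(t) e_j$, where each $\chi_j$ is a homomorphism from $S$ to the unit circle. Write $f = g + \sum_j a_j e_j$ with $g \in \ker Q$ and $a_j = \ip{f}{e_j}$. Since $\ip{U_t f}{e_j} = \chi_j(t) \ip{U_t f}{U_t e_j} = \chi_j(t) a_j$, equation \eqref{eq_correlation} becomes
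\begin{equation}
\label{eq_expansion}
m(D \cap t^{-1}D) = \delta^2 + \sum_j |a_j|^2 \chi_j(t) + \ip{U_t f}{g}.
\end{equation}

Choose a finite set $J$ of indices with $\sum_{j \notin J} |a_j|^2 \leq \delta^2/2$, and let
\[ B = \{ t \in S : \operatorname{Re} \chi_j(t) > 0 \text{ for all } j \in J \}. \]
This is a \bohrzero{} set (it is $S$ if $J$ is empty). If $t \in B \setminus D^{-1}D$, then the left side of \eqref{eq_expansion} vanishes, and taking real parts shows that $|\ip{U_t f}{g}| \geq \delta^2/2$. Therefore
\[ \frac{\delta^4}{4} \, m(B \setminus D^{-1}D) \leq \int |\ip{U_t f}{g}|^2 \, dm(t) = \ip{Qg}{g} = 0. \qedhere \]
\end{proof}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}
\label{sec_AB}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $p$ be given by Lemma~\ref{lem_idempotent} for the thick set $H$. The set $C = S \setminus A$ is not a $\Delta$ set, so Theorem~\ref{thm_greedy} provides a syndetic set $D$ with
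\[ D^{-1}D \subseteq S \setminus C_p = A_p. \]

Take any invariant mean $\mu$ on $S$, and define $m(X) = \mu(X_p)$. By statements 1 and 2 of Lemma~\ref{lem_shift}, $m$ is also an invariant mean. We have $m(H) = 1$ because $H_p = S$, and $m(D) > 0$ because $D$ is syndetic. By Theorem~\ref{thm_folner}, there is a \bohrzero{} set $B'$ with $m(B' \setminus D^{-1}D) = 0$. Since $(A_p)_p = A_p$, the sets $B' \setminus A$ and $B' \setminus A_p$ have the same shift by $p$, whence
\[ m(B' \setminus A) = m(B' \setminus A_p) \leq m(B' \setminus D^{-1}D) = 0. \]

The set $H' = H \setminus (B' \setminus A)$ has $m(H') = 1$, so it is thick. The set $B = A \cup B'$ contains $B'$, so it is a \bohrzero{} set. It differs from $A$ only on $B' \setminus A$, so $A \cap H' = B \cap H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $A$ is not a $\Delta$ set, then $S \setminus A$ is a $\Delta^*$ set. Theorem~\ref{thmA} gives a thick set $H' \subseteq H$ and a \bohrzero{} set $B$ with $B \cap H' \subseteq S \setminus A$. Then $A \cap H'$ misses $B$, so it is not a set of Bohr recurrence, contrary to the hypothesis.
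\end{proof}

\subsection{Finite and infinite difference sets along thick sets}

A set $X \subseteq S$ is a \emph{$\Delta_0$ set} if there are arbitrarily long finite sequences $s_1, \dots, s_N$ in $S$ with $s_j \in s_i X$ whenever $i<j$. In \cite{BDGL}, it is deduced from Theorem~\ref{thmB} that a set which is $\Delta_0$ along every thick set is $\Delta$ along every thick set, and Section 6.2 of that paper asks for a combinatorial proof. Theorem~\ref{thm_greedy} gives one that uses only ultrafilters and the pigeonhole principle.

\begin{theorem}
\label{thm_delta_zero}
Let $A \subseteq S$, and let $H \subseteq S$ be thick. If $A \cap H'$ is a $\Delta_0$ set for every thick set $H' \subseteq H$, then $A \cap H$ is a $\Delta$ set.
\end{theorem}

\begin{proof}
Let $p$ be given by Lemma~\ref{lem_idempotent}, and put $C = A \cap H$ and $H' = H \setminus (C \setminus C_p)$. Then $(H')_p = S \setminus (C_p \setminus C_p) = S$, so $H'$ is thick. Since $A \cap H' \subseteq C_p$, the set $C_p$ is a $\Delta_0$ set.

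Let $D$ be syndetic, say $S = \bigcup_{x \in F} x^{-1}D$ with $F$ finite. Choose $s_1, \dots, s_{|F|+1}$ with $s_j \in s_i C_p$ whenever $i<j$. There are $x \in F$ and $i<j$ with $xs_i, xs_j \in D$. Writing $s_j = s_i t$ with $t \in C_p$, we get $xs_i \in D \cap t^{-1}D$. Thus $C_p$ meets $D^{-1}D$, and Theorem~\ref{thm_greedy} shows that $C$ is a $\Delta$ set.
\end{proof}

\section{An open direction}
\label{sec_open}

Lemmas~\ref{lem_shift} and~\ref{lem_idempotent} hold in every semigroup, and the proof of Theorem~\ref{thm_delta_zero} does not use an invariant mean. That proof does use commutativity, both in the pigeonhole step and in the Claim, to move $t$ from one side of a product to the other. We do not know whether this can be avoided.

\begin{question}
Does Theorem~\ref{thm_delta_zero} hold in every semigroup?
\end{question}

\end{document}
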